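\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\OO}{\mathscr O}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fTrop}{\mathfrak{Trop}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
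\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\spe}{sp}

\title{Exact criteria for the adic limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which inverse systems of toric embeddings of a scheme recover its adic analytification as the limit of their adic tropicalizations, over an arbitrary complete, nontrivially valued field. It follows that the condition of Foster, Gross and Payne, which was known to recover a topological space, also recovers the structure sheaf, even when it is imposed only on a dense set of functions. We give exact criteria for normalized Gubler models and for the $G$-topology as well, and we show that Gubler models with a single vertex are cofinal for every value group. Finally, we extend the limit theorem to all schemes of finite type, whether or not they embed in a toric variety.
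\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field that is complete for a nontrivial nonarchimedean valuation, with valuation ring $R$, residue field $k$ and value group $\Gamma\subset\RR$, and let $X$ be a $K$-scheme of finite type. A closed embedding $\iota\colon X\hookrightarrow Y_\Sigma$ in a toric variety and a polyhedral cover $\Delta$ of $\Trop(X,\iota)$ determine a formal scheme $\fX_\Delta$, called a Gubler model. Foster and Payne define the adic tropicalization $\fTrop(X,\iota)$ as the limit of these models. Their main result \cite[Theorem~1.1]{FP} says that the natural map
\[
p_\cS\colon (X^\ad,\OO^\circ)\longrightarrow \varprojlim_{\iota\in\cS}\fTrop(X,\iota)
\]
is an isomorphism of locally topologically ringed spaces, under three hypotheses. The field $K$ is algebraically closed, $X$ embeds in a toric variety, and the inverse system of embeddings $\cS$ satisfies a condition $(\dagger)$. This condition asks that any finitely many regular functions on the members of a fixed affine cover become characters on invariant affine open sets, for a single $\iota\in\cS$. Foster and Payne suggest that the weaker condition $(\star)$ of \cite{FGP} is not enough to recover structure sheaves, and they leave open the case of a value group that is neither discrete nor divisible.

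We remove the first two hypotheses, and replace the third by one that is necessary and sufficient.

\medskip

By an \emph{inverse system} we mean a nonempty diagram of toric embeddings and toric morphisms in which any two objects receive arrows from a common one. A \emph{chart} of $\cS$ is an open set $U=\iota^{-1}(U_\sigma)$, for $\iota\in\cS$ and $\sigma\in\Sigma$, together with its \emph{monomials}. These are the pullbacks of the functions $a\chi^u$ with $a\in K^*$ and $\chi^u$ regular on $U_\sigma$. Our condition says that bounded functions can be written in terms of monomials without cancellation, one point at a time.

\begin{itemize}
\item[$(\ddagger)$] Some affine open cover $X=U_1\cup\dots\cup U_r$ has the following property. Whenever $x\in U_j^\ad$ and $f,f'\in K[U_j]$ satisfy $|f(x)|\le|f'(x)|\ne0$, there are a chart $U\subset U_j$ containing $x$ and functions $g,h$ on $U$, each a sum of monomials of absolute value at most $1$ at $x$, such that $|h(x)|=1$ and $hf=gf'$.
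\end{itemize}

\begin{thm}\label{thm:main}
Let $\cS$ be any inverse system of toric embeddings of $X$. Then $p_\cS$ is closed and surjective, and the following are equivalent.
\begin{enumerate}
\item[(i)] The map $p_\cS$ is an isomorphism of locally topologically ringed spaces.
\item[(ii)] The system $\cS$ satisfies $(\ddagger)$.
\item[(iii)] For every admissible formal model $\fV$ of a compact analytic domain $V\subset X^\an$, some Gubler model from $\cS$ has an open formal subscheme whose preimage in $X^\ad$ is $V^\ad$ and which dominates $\fV$.
\end{enumerate}
\end{thm}

Call a subset of $K[U]$ \emph{dense} if it is dense for the topology of convergence on affinoid domains in $U^\an$.

\begin{cor}\label{cor:star}
Let $X=U_1\cup\dots\cup U_r$ be an affine open cover and let $D_j\subset K[U_j]$ be dense. Suppose that for each $f\in D_j$ there is an $\iota\in\cS$ such that $U_j$ is the preimage of an invariant open set, and $f$ is the pullback of a monomial regular on that set. Then $p_\cS$ is an isomorphism. If $X$ has a toric embedding, then the system of all its toric embeddings satisfies this hypothesis.
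\end{cor}

\noindent For $D_j=K[U_j]\smallsetminus\{0\}$, the hypothesis is $(\star)$. Thus $(\star)$ does recover the structure sheaf. Also, if $K$ has a countable dense subfield, as $\mathbb Q_p$ and $\mathbb C_p$ do, then the $D_j$ may be taken countable, and a sequence of embeddings suffices.

The criterion cannot be replaced by a topological one. On the affine line, $p_\cS$ can be a homeomorphism without being an isomorphism. On $\mathbb G_m$, it can be an isomorphism although the ordinary tropicalizations do not separate $K$-points. See \S\ref{sec:examples}. However, if each Gubler model is replaced by its normalization in its generic fiber, then sums of monomials disappear from the criterion. Write $\widetilde k(x)$ for the residue field of the local ring $\OO^\circ_x$.

\begin{thm}\label{thm:normal}
Suppose $X$ is reduced. Then $(X^\ad,\OO^\circ)$ is the limit of the normalized Gubler models from $\cS$ if and only if, for every $x\in X^\ad$, the field $\widetilde k(x)$ is algebraic over the subfield generated by the residues of the monomials of absolute value $1$ at $x$.
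\end{thm}

In these statements we allow all $\Gamma$-rational polyhedra. If $\Gamma$ is neither discrete nor divisible, a Gubler model need not be locally of finite type unless its vertices lie in $N_\Gamma$. This is the difficulty raised in the footnote to \cite[\S2]{FP}. One cannot simply discard the other complexes for a fixed embedding, since two complexes with vertices in $N_\Gamma$ may have no common refinement of the same kind. The difficulty goes away when the embedding varies, because one vertex is then enough.

\begin{thm}\label{thm:fans}
Suppose $X$ has a toric embedding, and let $\fV$ be an admissible formal model of a compact analytic domain $V\subset X^\an$. There are a toric embedding $X\hookrightarrow Y_\Sigma$ and a subfan $\Sigma'\subset\Sigma$ such that $\fX_{\Sigma'}$ is an admissible formal model of $V$ dominating $\fV$. Moreover, $(X^\ad,\OO^\circ)$ is the limit of the Gubler models with vertices in $N_\Gamma$, taken over all toric embeddings, and these models are admissible.
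\end{thm}

The other two main theorems of \cite{FP} depend on a different property of $\cS$. A \emph{polyhedral domain} is an affinoid domain $\Trop^{-1}(\overline P)\subset X^\an$, for $\iota\in\cS$ and an admissible polyhedron $P$, or the corresponding open subset of $X^\ad$.

\begin{thm}\label{thm:G}
Every compact analytic domain in $X^\an$ is a finite union of polyhedral domains if and only if, given two distinct points of $X^\ad$, some polyhedral domain contains exactly one of them. The open formal subscheme in Theorem~\ref{thm:main}(iii) can always be chosen to come from a finite subcomplex if and only if both this condition and $(\ddagger)$ hold. Both hold under the hypothesis of Corollary~\ref{cor:star}.
\end{thm}

\noindent The first property is the one from which \cite[Theorem~1.3]{FP} is deduced, and the second is the conclusion of \cite[Theorem~1.2]{FP}.

Finally, some smooth proper varieties have no toric embedding \cite{Wlo}. In \S\ref{sec:atlas} we define a \emph{toric atlas} to be a finite affine cover with compatible, finitely generated monoids of monomials. Every toric embedding gives one. The adic tropicalizations of the members of an atlas $\cU$ glue to a space $\fTrop(X,\cU)$.

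\begin{thm}\label{thm:atlas}
Let $X$ be any scheme of finite type over $K$, not necessarily separated. Its toric atlases form a nonempty directed set, and
\[
(X^\ad,\OO^\circ)\longrightarrow\varprojlim_{\cU}\fTrop(X,\cU)
\]
is an isomorphism of locally topologically ringed spaces. For an arbitrary nonempty directed set of atlases, the corresponding map is an isomorphism if and only if $(\ddagger)$ holds.
\end{thm}

\begin{rem}
The proof in \cite{FP} passes through projective compactifications, algebraization of formal blowups, and the description of an adic space as the limit of all its formal models \cite[Theorem~2.22]{Sch}. We instead compute the limit for an arbitrary system (Proposition~\ref{prop:present}). The use of affine models and of compactness in the constructible topology is standard in the theory of Riemann--Zariski spaces; see \cite{Hub93,Tem}. As in \cite{FP}, we use the completion theorem of Coles and Friedenberg \cite{CFb}, who applied it to formal models over general fields in \cite{CFa}.
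\end{rem}

\begin{rem}
The topological limit theorem is due to Payne \cite{Pay} and Foster--Gross--Payne \cite{FGP}. K\"uronya, Souza and Ulirsch extended it to divisorial schemes \cite{KSU}, and J. and N. Giansiracusa realized $X^\an$ as the tropicalization of one embedding of infinite type \cite{GG}. Recent versions for affine schemes, in terms of bands and hyperfields, appear in \cite{KMS,CVY}.
\end{rem}

\section{Preliminaries}

Fix $\varpi\in K$ with $0<|\varpi|<1$. A hat denotes $\varpi$-adic completion. Affinoid algebras and analytic domains are strict. We write $U_f$ for the locus in $U$ where $f$ is invertible, and we say that $U$ contains $x\in X^\ad$ if $x\in U^\ad$.

\subsection{Adic spectra and orders}
For $U$ affine, a point of $U^\ad$ is an equivalence class of valuations on $K[U]$, of any rank, that extend the absolute value of $K$ and for which the powers of $|\varpi|$ are cofinal in the value group. The sheaf $\OO^\circ$ consists of the analytic functions of absolute value at most $1$ at every point.

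An \emph{order} on an affine open set $U\subset X$ is a finitely generated $R$-subalgebra $A\subset K[U]$ with $A[1/\varpi]=K[U]$. We write $U_A=U$ and
\[
W_A=\{x\in U^\ad : |a(x)|\le1\text{ for all }a\in A\}.
\]
For $h\in A$, the ring $A[1/h]$ is an order on $U_h$, and $W_{A[1/h]}$ is the locus in $W_A$ where $|h|=1$. An order $A'$ \emph{refines} $A$ if $U_{A'}\subset U_A$ and restriction maps $A$ into $A'$. In that case $W_{A'}\subset W_A$. We use the following standard facts \cite{Hub93,Hub94,vdPS}.

\begin{itemize}
\item[(H1)] We have $W_A=\Spa(B,B^\circ)$ for the affinoid algebra $B=\widehat A[1/\varpi]$, and $\widehat A$, with its $\varpi$-adic topology, is an open subring of $\OO^\circ(W_A)=B^\circ$. The sets $W_A$ form a basis of $X^\ad$.
\item[(H2)] Each $W_A$ is spectral, and hence compact in the constructible topology.
\item[(H3)] If $X$ is separated, then taking rank one points is a bijection from the quasicompact open subsets of $X^\ad$ to the compact analytic domains in $X^\an$. It respects finite unions and intersections.
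\end{itemize}

\begin{lemma}\label{lem:sections}
Let $F_1,\dots,F_s$ be sections of $\OO^\circ$ on an open neighborhood $Z$ of $x$. There is an order $A$ with $x\in W_A\subset Z$ such that each $F_i$ restricts to an element of $\widehat A$.
\end{lemma}

\begin{proof}
Choose an order $A_0$ with $x\in W_{A_0}\subset Z$. By (H1), $F_i\in f_i+\widehat A_0$ for some $f_i\in K[U_{A_0}]$. Then $|f_i|\le1$ on $W_{A_0}$, and we take $A=A_0[f_1,\dots,f_s]$.
\end{proof}

\subsection{Reductions}
All the spaces that we need are quotients of open subsets of $X^\ad$, of the following kind.

\begin{definition}
A \emph{reduction} of an open set $Z\subset X^\ad$ is a closed, surjective morphism of locally topologically ringed spaces $p\colon(Z,\OO^\circ)\to T$, where $T$ is a $T_0$ space and each map $\OO_T(G)\to\OO^\circ(p^{-1}G)$ is a topological embedding. We also require that there be a family of orders $\cA$ such that:
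\begin{itemize}
\item[(a)] the sets $W_A$, for $A\in\cA$, are the preimages of the members of a basis of $T$;
\item[(b)] a section $F\in\OO^\circ(p^{-1}G)$ lies in $\OO_T(G)$ if and only if $p^{-1}G$ is a union of sets $W_A$ with $A\in\cA$ and $F|_{W_A}\in\widehat A$.
\end{itemize}
We say that $\cA$ \emph{presents} $T$. An arbitrary order $A$ is \emph{visible} in $T$ if $W_A=p^{-1}G$ for an open set $G\subset T$ and $A$ maps into $\OO_T(G)$.
\end{definition}

If $A$ is visible, then $\OO_T(G)$ is an open subring of $\OO^\circ(W_A)$, by (b) and quasicompactness. It is therefore closed, and contains $\widehat A$. So a presenting family may be enlarged by any visible orders. If $A$ is visible, then so is $A[1/h]$, because $p$ is local on stalks. Visibility is also a local property: if every point of $W_A$ lies in $W_{A'}$ for a visible refinement $A'$ of $A$, then $A$ is visible.

Since $p$ is surjective on points and injective on functions, a morphism out of $T$ is determined by its composite with $p$. In particular there is at most one morphism under $Z$ between two reductions of $Z$.

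\begin{lemma}\label{lem:compare}
Let $T$ and $T'$ be reductions of $Z$, with $T$ presented by $\cA$. There is a morphism $T'\to T$ under $Z$ if and only if every member of $\cA$ is visible in $T'$. A reduction of $X^\ad$ is an isomorphism if and only if every order is visible in it.
\end{lemma}

\begin{proof}
Necessity in the first statement is clear. Conversely, visibility and (a) show that $Z\to T$ factors through a continuous map $T'\to T$, since $T$ is $T_0$. By (b), sections of $\OO_T$ are locally, hence globally, sections of $\OO_{T'}$. These inclusions are continuous and local on stalks, as one checks in $\OO^\circ$. For the second statement, take $T=X^\ad$, which is presented by all orders by Lemma~\ref{lem:sections}, and use uniqueness of morphisms.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(T_\alpha)$ be a directed inverse system of reductions of $Z$, presented by families $\cA_\alpha$. Its limit in the category of locally topologically ringed spaces is a reduction of $Z$, presented by $\bigcup\cA_\alpha$. An order that is visible in the limit is visible in some $T_\alpha$.
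\end{lemma}

\begin{proof}
Let $T$ be the limit of the underlying spaces, with the colimit of the inverse images of the structure sheaves. This is the limit in locally ringed spaces. It is $T_0$, and the induced map $p\colon Z\to T$ satisfies (a).

Let $Z'\subset Z$ be closed and let $t=(t_\alpha)$ lie outside $p(Z')$. Fix $\alpha_0$ and $A\in\cA_{\alpha_0}$ with $p_{\alpha_0}^{-1}(t_{\alpha_0})\subset W_A$. For $\alpha\ge\alpha_0$, the fiber $p_\alpha^{-1}(t_\alpha)$ is an intersection of quasicompact open subsets of $W_A$ and complements of such subsets, because $T_\alpha$ is $T_0$. The sets $Z'\cap p_\alpha^{-1}(t_\alpha)$ are thus closed in the constructible topology. They decrease and have empty intersection, so one of them is empty. For this $\alpha$, the preimage of $T_\alpha\smallsetminus p_\alpha(Z')$ is a neighborhood of $t$ that misses $p(Z')$. Hence $p$ is closed. Since each $p_\alpha$ is surjective, the case $Z'=Z$ shows that $p$ is surjective.

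The stalk of $\OO_T$ at $t$ is the colimit of the rings $\OO_{T_\alpha}(G)$ over all $\alpha$ and all open $G\ni t_\alpha$. It injects into the stalk of $p_*\OO^\circ$. So $\OO_T$ is the subsheaf of $p_*\OO^\circ$ described by (b), and we give it the induced topology. A compatible family of morphisms to the $T_\alpha$ induces a unique morphism of locally ringed spaces to $T$. Continuity of its pullback maps can be checked on the basic open sets $p(W_A)$. There it holds because they are continuous on the open subring $\widehat A$.

Finally, let $A$ be visible in $T$. For each of its finitely many generators $a$, and for $a=1$, write $W_A$ as a finite union of sets $W_{A'}$ with $A'\in\bigcup\cA_\alpha$ and $a\in\widehat{A'}$. All these $A'$ are visible in one $T_\alpha$, and then so is $A$.
\end{proof}

\subsection{Affine formal models}
A \emph{bounded extension} of an order $A$ is a ring $C$ with $A\subset C\subset K[U_A]$ and $\varpi^nC\subset A$ for some $n$.

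\begin{lemma}\label{lem:spf}
Let $C$ be a bounded extension of $A$, written as a directed union of orders $B\supset A$. The map $\spe\colon x\mapsto\{c\in C:|c(x)|<1\}$ makes $\Spf\widehat C$ a reduction of $W_A$, presented by the orders $B[1/h]$ with $h\in B$.
\end{lemma}

\begin{proof}
The elements of $C$ are power bounded, so $W_B=W_A$ for every $B$, by (H1). The preimage of the basic open set defined by $h\in B$ is $W_{B[1/h]}$. The sections of $\Spf\widehat C$ on that set form the ring $\widehat{C[1/h]}$, which is the union of the open subrings $\widehat{B[1/h]}$ of $\OO^\circ(W_{B[1/h]})$. It remains to show that $\spe$ is surjective and closed.

Let $\mathfrak p\subset C$ be a prime containing $\varpi$, and let $\mathfrak q\subset\mathfrak p$ be a minimal prime. Then $\varpi\notin\mathfrak q$, since $\varpi$ is not a zero divisor. Choose a valuation ring $E$ dominating $(C/\mathfrak q)_{\mathfrak p}$. The map from $C$ to the valuation ring $E/\bigcap_n\varpi^nE$ defines a point of $W_A$ over $\mathfrak p$.

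Now suppose $\spe(x)\subset\mathfrak p$. Compose $x$ with a valuation of $\widetilde k(x)$ whose ring dominates $(C/\spe(x))_{\mathfrak p}$. This gives a specialization of $x$ over $\mathfrak p$. A quasicompact continuous map of spectral spaces along which specializations lift is closed.
\end{proof}

\begin{lemma}\label{lem:models}
Let $X$ be separated and let $\fV$ be an admissible formal model of a compact analytic domain $V$. Then $V^\ad$ is a finite union of sets $W_A$ on each of which the specialization map to $\fV$ factors through $\Spf\widehat A$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sections} to topological generators of the coordinate ring of an affine open subset of $\fV$. The whole coordinate ring then maps into the closed subring $\widehat A$. Now use quasicompactness of $V^\ad$.
\end{proof}

A reduction of $V^\ad$ \emph{dominates} $\fV$ if the specialization map to $\fV$ factors through it. Such factorizations are unique, so they may be constructed locally.

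\section{Adic tropicalization over an arbitrary field}

We check that the constructions of \cite[\S3]{FP} make sense over any $K$, and then describe the limit of an arbitrary inverse system of adic tropicalizations.

\subsection{Polyhedral covers}
Let $\iota\colon X\hookrightarrow Y_\Sigma$ be a toric embedding, with $\Sigma$ a fan in $N_\RR$. Let $M$ be the dual of $N$, and put $S_\sigma=\sigma^\vee\cap M$ and $N_\Gamma=N\otimes\Gamma$. The tropicalization $\Trop(X,\iota)$ is the image of $X^\an$ under the continuous map to
\[
\Trop(Y_\Sigma)=\bigsqcup_{\tau\in\Sigma}N_\RR/\spn(\tau)
\]
given by the valuations of characters \cite[\S3]{Pay}.

A nonempty polyhedron $P\subset N_\RR$ is \emph{admissible} if it is defined by finitely many inequalities $\langle u,v\rangle+\gamma\ge0$, with $u\in M$ and $\gamma\in\Gamma$, and its recession cone $\sigma_P$ lies in $\Sigma$. Its closure $\overline P$ is the union of its images in the strata indexed by the faces of $\sigma_P$ \cite[Proposition~3.19]{Rab}. So, if $v\in N_\RR$ lifts $w\in N_\RR/\spn(\tau)$ and $e$ is in the relative interior of $\tau$, then
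\begin{equation}\label{eq:closure}
w\in\overline P\quad\Longleftrightarrow\quad v+se\in P\ \text{ for all }s\gg0.
\end{equation}
In particular $\overline{P\cap Q}=\overline P\cap\overline Q$ for admissible $P$ and $Q$.

A \emph{cover} of $\Trop(X,\iota)$ is a complex $\Delta$ of admissible polyhedra whose closures cover $\Trop(X,\iota)$ and are locally finite at each point of their union. Covers exist by the following result.

\begin{theorem*}[{\cite[Theorem~1.1]{CFb}}]
A finite complex $\Phi$ of admissible polyhedra is a subcomplex of a complex of admissible polyhedra that has support $N_\RR$ and is locally finite in $\Trop(Y_\Sigma)$. If $\Phi$ has a finite completion with vertices in $N_\Gamma$, then this complex can be chosen with vertices in $N_\Gamma$.
\end{theorem*}

\noindent We use the second assertion only for $\Phi=\Sigma$.

\begin{lemma}\label{lem:refine}
Let $\phi\colon N'\to N$ induce a morphism of embeddings from $\iota'$ to $\iota$, and let $\Delta'$ and $\Delta$ be covers of their tropicalizations. The nonempty polyhedra $P'\cap\phi^{-1}(P)$, for $P'\in\Delta'$ and $P\in\Delta$, form a cover of $\Trop(X,\iota')$.
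\end{lemma}

\begin{proof}
They form a complex. The recession cone $\sigma_{P'}\cap\phi^{-1}(\sigma_P)$ is a face of $\sigma_{P'}$, since $\phi$ maps $\sigma_{P'}$ into a cone of $\Sigma$. By \eqref{eq:closure}, the closure of $P'\cap\phi^{-1}(P)$ is the intersection of $\overline{P'}$ with the preimage of $\overline P$. The covering property and local finiteness follow.
\end{proof}

\subsection{Gubler models}
For $P$ admissible, let $R[M]^P$ be the span of the $a\chi^u$ such that $\val(a)+\langle u,v\rangle\ge0$ on $P$. Let $A_P$ be its image in the coordinate ring of the chart $\iota^{-1}(U_{\sigma_P})$.

\begin{lemma}\label{lem:bounded}
The ring $A_P$ is a bounded extension of an order generated by monomials. If the vertices of $P$ lie in $N_\Gamma$, then $A_P$ is itself an order.
\end{lemma}

\begin{proof}
Choose $d\ge1$ with $dv\in N_\Gamma$ for every vertex $v$. For each vertex, let $u_1,\dots,u_s$ generate the monoid of those $u\in M$ whose minimum on $P$ is attained at $v$. These monoids cover $S_{\sigma_P}$. Choose $a_i,b_i\in K^*$ with
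\[
\val(a_i)+d\langle u_i,v\rangle=0\quad\text{and}\quad \delta_i:=\val(b_i)+\langle u_i,v\rangle\ge0.
\]
Let $A\subset A_P$ be generated by the $a_i\chi^{du_i}$ and $b_i\chi^{u_i}$, for all vertices. Any $u$ in the monoid of $v$ is $\sum(dq_i+r_i)u_i$ with $q_i\ge 0$ and $0\le r_i<d$. So $A$ contains some $b\chi^u$ with $\val(b)+\langle u,v\rangle\le(d-1)\sum\delta_i$. Hence $A$ is an order, and $\varpi^nA_P\subset A$ once $n\val(\varpi)\ge(d-1)\sum\delta_i$ for every vertex. If $d=1$, we may take $n=0$.
\end{proof}

We write $W_P=W_A$ for such an order $A$.

\begin{lemma}\label{lem:domains}
The rank one points of $W_P$ are those whose tropicalization lies in $\overline P$. If $A$ is an order generated by monomials on a chart of $\iota$ and $W_A\neq\emptyset$, then there is an admissible polyhedron $Q$ with $A\subset A_Q$ and $W_A=W_Q$.
\end{lemma}

\begin{proof}
Let $A$ be an order on $\iota^{-1}(U_\sigma)$ generated by monomials $m_i=a_i\chi^{u_i}$. It contains a scalar multiple of every monomial, so we may assume that the $u_i$ generate $S_\sigma$. Let $Q$ be defined by the inequalities $\val(a_i)+\langle u_i,v\rangle\ge0$. It is empty, or admissible with recession cone $\sigma$.

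Let $y$ be a rank one point of the chart, with tropicalization $w\in N_\RR/\spn(\tau)$, and take $v$ and $e$ as in \eqref{eq:closure}. Then $|m_i(y)|\le1$ if and only if the $i$th inequality holds at $v+se$ for $s\gg0$. Indeed, this is immediate if $u_i\in\tau^\perp$, and otherwise both statements are true. So the rank one points of $W_A$ are those over $\overline Q$.

Apply this to the order of Lemma~\ref{lem:bounded}, enlarged by the monomials of a set of defining inequalities for $P$. Then $Q=P$, which proves the first assertion. The second now follows from (H3).
\end{proof}

If $Q$ is a face of $P$, then $R[M]^Q$ is the localization of $R[M]^P$ at a monomial that cuts out $Q$ \cite[\S6]{Gub}. So the formal schemes $\Spf\widehat A_P$, for $P$ in a complex $\Delta$, glue to a formal scheme $\fX_\Delta$. When $\Delta$ is a cover, this is the \emph{Gubler model}.

\begin{definition}
A \emph{monomial order} is an order $A[1/h]$, where $A$ is an order generated by monomials on a chart and $h\in A$.
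\end{definition}

\begin{proposition}\label{prop:gubler}
Every Gubler model is a reduction of $X^\ad$, presented by a family of monomial orders.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:spf} and~\ref{lem:bounded}, $\Spf\widehat A_P$ is a reduction of $W_P$ presented by monomial orders, and the preimage of the open subset given by a face $Q$ is $W_Q$. By Lemma~\ref{lem:domains} and (H3), we have $W_P\cap W_Q=W_{P\cap Q}$ for $P,Q\in\Delta$, where $W_\emptyset=\emptyset$. The tropicalization of an affinoid domain is compact, and so lies in finitely many $\overline P$. By (H3) again, the $W_P$ cover $X^\ad$. The specialization maps therefore glue, with $W_P$ the full preimage of $\Spf\widehat A_P$. Being a reduction is local on the target.
\end{proof}

\subsection{The limit of an arbitrary system}
If $\phi(P')\subset P$, then $\phi$ induces a map $A_P\to A_{P'}$. So by Lemma~\ref{lem:refine}, the Gubler models of one embedding form a directed system of reductions, and so do those of all the embeddings in $\cS$. The \emph{adic tropicalization} $\fTrop(X,\iota)$ is the limit of the former. We write $T_\cS$ for the target of $p_\cS$. By Lemmas~\ref{lem:compare} and~\ref{lem:limit}, it is also the limit of the latter.

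\begin{proposition}\label{prop:present}
For any inverse system $\cS$, the space $T_\cS$ is the reduction of $X^\ad$ presented by all monomial orders on charts of $\cS$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:gubler} and Lemma~\ref{lem:limit}, it is a reduction presented by some of these orders. It remains to see that all of them are visible. It suffices to treat an order $A$ generated by monomials, with $W_A\ne\emptyset$. The polyhedron $Q$ of Lemma~\ref{lem:domains} belongs to a cover $\Delta$, by the completion theorem. Then $A$ is visible in $\fX_\Delta$, and hence in $T_\cS$.
\end{proof}

In particular, the residue field of $T_\cS$ at $p_\cS(x)$ is the subfield $k_\cS(x)\subset\widetilde k(x)$ generated by residues of monomials. We also record two properties of charts. The first comes from passing to a face of a cone, and the second from directedness of $\cS$.
\begin{itemize}
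\item[(C1)] If $m$ is a monomial on a chart $U$, then $U_m$ is a chart, whose monomials are generated by $1/m$ and those of $U$.
\item[(C2)] Given finitely many charts containing $x$, there is a chart containing $x$ and contained in each of them, on which all their monomials restrict to monomials.
\end{itemize}
Monomial generators of the coordinate ring of a chart can be scaled to have absolute value at most $1$ at $x$. So any finitely many monomials with $|m(x)|\le1$ lie in an order $A$ generated by monomials, with $x\in W_A$. It follows that the monomial orders with $x\in W_A$ are directed under refinement.

\section{The adic limit theorem}

We first prove the criterion. We then construct enough toric embeddings over any field, and deduce Corollary~\ref{cor:star} and Theorem~\ref{thm:fans}. Normalized models are treated last.

\subsection{The criterion}

\begin{lemma}\label{lem:fractions}
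Let $C$ be an order, let $x\in W_C$, and let $U$ be an affine open set containing $x$. There are $f_0,\dots,f_s,f'\in K[U]$ with $|f_i(x)|\le|f'(x)|$ for all $i$, such that $f_0$ is a power of $\varpi$, $U_{f'}\subset U_C$, and $f_1/f',\dots,f_s/f'$ are the restrictions of generators of $C$.
\end{lemma}

\begin{proof}
Choose $U_{f'}\subset U_C$ containing $x$, and replace $f'$ by a power that is a common denominator for the generators. Then choose $f_0=\varpi^n$ with $|\varpi^n|\le|f'(x)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $p_\cS$ is a reduction, so it is closed and surjective. By Lemma~\ref{lem:compare}, (i) holds if and only if every order is visible in $T_\cS$.

(ii)$\Rightarrow$(i). Let $C$ be an order and $x\in W_C$. Apply Lemma~\ref{lem:fractions} to a set $U_j$ containing $x$, and apply $(\ddagger)$ to each pair $(f_i,f')$. By (C2), the resulting equations $h_if_i=g_if'$ hold on a single chart $U\subset U_j$. There is an order $A$ on $U$, generated by monomials, that contains all $g_i$ and $h_i$ and has $x\in W_A$. Put $h=\prod h_i$, so that $x\in W_{A[1/h]}$. The equation for $i=0$ shows that $f'$ is invertible on $U_h$. The others show that $f_i/f'=g_i/h_i\in A[1/h]$. Thus $A[1/h]$ refines $C$. It is visible by Proposition~\ref{prop:present}. Since $x$ was arbitrary, $C$ is visible.

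(i)$\Rightarrow$(ii). Take for $U_1,\dots,U_r$ the charts of one embedding in $\cS$, and let $x,f,f'$ be as in $(\ddagger)$. Near $x$, the function $f'$ is invertible and $f/f'$ is a section of $\OO^\circ$. By (i) and Proposition~\ref{prop:present}, there is a monomial order $A=A_1[1/h_1]$ with $x\in W_A$, such that $f'$ is invertible on $W_A$ and $f/f'\in\widehat A$. After refining $A$, we may assume that the chart $U$ of $A_1$ lies in $U_j$. After scaling $f$ and $f'$ by the same constant, we may assume that both lie in $A$.

The ideal $f'\widehat A$ contains $f$ and some power $\varpi^n$. Since $A/\varpi^{n+1}=\widehat A/\varpi^{n+1}$, there are $a,b,a',b'\in A$ with
\[
\varpi^n=af'+\varpi^{n+1}b\quad\text{and}\quad f=a'f'+\varpi^nb'.
\]
It follows that
\[
(1-\varpi b)\,f=\big((1-\varpi b)a'+ab'\big)f'.
\]
Multiplying by a high power of $h_1$ gives an equation $hf=gf'$ on $U$, with $g,h\in A_1$ and $|h(x)|=1$. Every element of $A_1$ is a sum of monomials of absolute value at most $1$ at $x$.

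(i)$\Rightarrow$(iii). The finitely many orders $A$ of Lemma~\ref{lem:models} are visible in $T_\cS$. By Lemma~\ref{lem:limit}, they are visible in one Gubler model $\fX_\Delta$. Each $W_A$ is then the preimage of an open subset of $\fX_\Delta$, which maps to $\Spf\widehat A$ by Lemma~\ref{lem:compare}, and hence to $\fV$. The union of these open subsets dominates $\fV$.

(iii)$\Rightarrow$(i). Taking $\fV=\Spf\widehat A$ shows that any order $A$ is visible in some Gubler model, and hence in $T_\cS$.
\end{proof}

\subsection{Constructing toric embeddings}
The embeddings in \cite[Theorem~4.2]{FGP} come from W\l odarczyk's algorithm, which needs an algebraically closed field. We use instead the graph of a section of a toric Weil divisor. This is analogous to the use of ample line bundles in \cite[Lemma~4.3]{Pay}.

\begin{lemma}\label{lem:graph}
Let $\iota\colon X\hookrightarrow Y_\Sigma$ be a toric embedding, let $\sigma\in\Sigma$, and let $f$ be a regular function on $\iota^{-1}(U_\sigma)$. There are a toric morphism $Y'\to Y_\Sigma$ and a closed embedding $\iota'\colon X\hookrightarrow Y'$ lifting $\iota$, such that over $U_\sigma$ we have $Y'=U_\sigma\times\PP^1$ and $\iota'=(\iota,f)$.
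\end{lemma}

\begin{proof}
Lift $f$ to $F\in K[S_\sigma]$. For each ray $\rho$ of $\Sigma$, with primitive generator $v_\rho$, choose an integer $n_\rho$ such that $n_\rho\le\langle u,v_\rho\rangle$ for every exponent $u$ of $F$. We take $n_\rho=0$ for $\rho\subset\sigma$. For $\tau\in\Sigma$, let $\tau^+\subset N_\RR\times\RR$ be the cone spanned by $(0,1)$ and the $(v_\rho,n_\rho)$ with $\rho\subset\tau$. It is pointed.

If $\tau_1=\tau\cap u^\perp$ is a face of $\tau$, with $u\in S_\tau$, then $\tau_1^+=\tau^+\cap(\tau_1\times\RR)$ is the face of $\tau^+$ cut out by $(u,0)$. So any two of the cones $\tau^+$ meet in a common face. We have $\sigma^+=\sigma\times\RR_{\ge0}$. The cone $\sigma^-=\sigma\times\RR_{\le0}$ meets $\tau^+$ in the common face $(\sigma\cap\tau)\times\{0\}$. Hence $\sigma^-$, the $\tau^+$ and their faces form a fan. Its toric variety $Y'$ maps to $Y_\Sigma$, and the preimage of $U_\sigma$ is $U_\sigma\times\PP^1$.

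If $(u,j)\in S_{\tau^+}$, then $j\ge0$ and $\langle u,v_\rho\rangle+jn_\rho\ge0$ for $\rho\subset\tau$. So $\chi^uF^j\in K[S_\tau]$. The maps $\chi^{(u,j)}\mapsto\chi^uF^j$ glue to a section of the separated morphism $Y'\to Y_\Sigma$. This section is a closed embedding, and we compose it with $\iota$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:star}]
Let $x,f,f'$ be as in $(\ddagger)$. By hypothesis, $U_j$ is a union of charts. Choose an order $A$ generated by monomials on one of them, with $x\in W_A$. By scaling generators, choose an order $A_0$ on $U_j$ that restricts into $A$. Choose $n$ with $|\varpi^n|\le|f'(x)|$, and $m,m'\in D_j$ with
\[
f-m,\ f'-m'\in\varpi^{n+1}A_0.
\]
Then $|m(x)|\le|m'(x)|=|f'(x)|$. By (C1) and (C2), there is an order $A'$ generated by monomials that refines $A$, contains $m/m'$ and $\varpi^n/m'$, and has $x\in W_{A'}$. Now
\begin{equation}\label{eq:approx}
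g=f/m'\in A'\quad\text{and}\quad h=f'/m'\in1+\varpi A'
\end{equation}
verify $(\ddagger)$, and Theorem~\ref{thm:main} applies.

The system of all toric embeddings is directed by products. By Lemma~\ref{lem:graph}, it satisfies $(\star)$ for the cover by the charts of any one embedding.
\end{proof}

\subsection{Gubler models with one vertex}
Every fan is a subfan of a complete fan \cite{EI}. A complete fan is itself a cover, and for each of its cones $\sigma$ the ring $A_\sigma$ is the image of $R[S_\sigma]$.

\begin{proof}[Proof of Theorem~\ref{thm:fans}]
Complete the target of a toric embedding of $X$, let $\overline X$ be the scheme-theoretic closure of $X$, and let $\jmath_0$ be the resulting embedding of $\overline X$. Call an order on $\overline X$ \emph{conical} if it equals $A_\sigma$ for a cone $\sigma$ and an embedding of $\overline X$ in a complete toric variety. Suppose $A$ is conical and $f\in K[U_A]$. Apply Lemma~\ref{lem:graph} and complete the new fan. The embedding stays closed, because $\overline X$ is proper. The cones $\sigma^+$ and $\sigma^-$ show that the order generated by $A$ and $f$ is conical, and that so is the order on $(U_A)_f$ generated by $A$ and $1/f$.

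Let $C$ be an order on $X$ and let $x\in W_C$. Choose a conical $A$ with $x\in W_A$, and $f\in K[U_A]$ with $(U_A)_f\subset U_C$ and $|f(x)|\ge1$. Adjoin $1/f$, and then the generators of $C$ one at a time. The result is a conical refinement $A'$ of $C$ with $x\in W_{A'}$.

By Lemma~\ref{lem:models} and quasicompactness, we therefore have $V^\ad=W_{\sigma_1}\cup\dots\cup W_{\sigma_r}$. Here $\sigma_i$ is a cone for an embedding $\jmath_i$ of $\overline X$ in a complete toric variety, its chart lies in $X$, and $W_{\sigma_i}\to\fV$ factors through $\Spf\widehat A_{\sigma_i}$. Put $\jmath=\jmath_0\times\dots\times\jmath_r$. Let $\Sigma$ consist of the cones $\tau=\tau_0\times\dots\times\tau_r$ of the product fan with $\jmath^{-1}(U_\tau)\subset X$. Since $X$ is the preimage of an invariant open set under $\jmath_0$, we have $\jmath^{-1}(Y_\Sigma)=X$. So $\jmath$ restricts to a closed embedding $X\hookrightarrow Y_\Sigma$.

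Let $\Sigma'\subset\Sigma$ consist of the cones such that $\tau_i$ is a face of $\sigma_i$ for some $i\ge1$. We have $W_\tau=\bigcap_i W_{\tau_i}$, and each factor of the product fan is complete. So the $W_\tau$ with $\tau\in\Sigma'$ have union $V^\ad$. Each such $A_\tau$ is an order that refines some $A_{\sigma_i}$. Hence $\fX_{\Sigma'}$ is an admissible formal model of $V$ that dominates $\fV$.

The Gubler models with vertices in $N_\Gamma$ are admissible by Lemma~\ref{lem:bounded}. They form a directed system, since one can take products of embeddings and of covers. By the completion theorem, $\Sigma$ extends to a cover with vertices in $N_\Gamma$. Taking $\fV=\Spf\widehat A$ above, we see that every order $A$ is visible in one of these models. Lemmas~\ref{lem:compare} and~\ref{lem:limit} finish the proof.
\end{proof}

\subsection{Normalized Gubler models}
Suppose $X$ is reduced. Let $A_P^\nu$ be the integral closure of $A_P$ in $A_P[1/\varpi]$, and let $A$ be as in Lemma~\ref{lem:bounded}. The affinoid algebra $\OO(W_P)$ is reduced, so its power bounded elements form a bounded set \cite[Theorem~6.2.4/1]{BGR}. An element of $A[1/\varpi]$ that maps into $\widehat A$ lies in $A$. Hence $A_P^\nu$ is a bounded extension of $A$.

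Integral closure commutes with localization, so the $\Spf\widehat{A_P^\nu}$ glue to the \emph{normalized Gubler model} $\fX_\Delta^\nu$. As in Proposition~\ref{prop:gubler}, these models are reductions of $X^\ad$, and they form a directed system. Let $T^\nu$ be their limit. By Lemma~\ref{lem:domains} and the completion theorem, if $A$ is a monomial order and $B\subset K[U_A]$ is a finite extension of $A$, then $B$ is visible in $T^\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
The residue field of $T^\nu$ at the image of $x$ is algebraic over $k_\cS(x)$, so the condition is necessary.

Assume that it holds. Let $C$ be an order and $x\in W_C$. Apply Lemma~\ref{lem:fractions} to a chart $U$ containing $x$, and put $f_{s+1}=f'$. Let $A$ run through the directed set of monomial orders with $x\in W_A$ and $U_A\subset U$. The union of their residue fields at $\spe(x)$ is $\kappa=k_\cS(x)$. Since $f_0$ is a unit, $(f_0:\dots:f_{s+1})$ is a morphism on $U_A$. Let $Z_A\subset\PP^{s+1}_A$ be the scheme-theoretic closure of its graph. It is covered by the spectra of the orders $A^{(i)}$ on $(U_A)_{f_i}$ generated by $A$ and all $f_j/f_i$. The fibers of $Z_A$ over $\Spec\kappa\to\Spec A$ are closed subsets of $\PP_\kappa^{s+1}$ that decrease under refinement. They are therefore eventually equal to one closed set $F$.

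We claim that $F$ is finite. Otherwise it has a nonclosed point $\zeta$, say in the $i$th coordinate chart. Let $\zeta_A$ be its image in $\Spec A^{(i)}$. The fibers $\spe^{-1}(\zeta_A)\subset W_{A^{(i)}}$ are nonempty by Lemma~\ref{lem:spf}. They decrease and are closed in the constructible topology, so they have a common point $y$. The points $x$ and $y$ define the same prime of every $A$. So they have the same image in every Gubler model, and $k_\cS(y)=\kappa$. But $\widetilde k(y)$ contains the union of the residue fields of the $\zeta_A$. This union is the residue field of $\zeta$, which is transcendental over $\kappa$. This contradicts the hypothesis at $y$.

So for some $A$, the proper morphism $Z_A\to\Spec A$ has a finite fiber over $\spe(x)$. By Zariski's main theorem it is finite over a neighborhood of $\spe(x)$. After localizing $A$, we have $Z_A=\Spec B$ with $B\subset K[U_A]$ finite over $A$. The point $x$ specializes into the open subset $\Spec A^{(s+1)}$ of $Z_A$. Choose $h\in B$ with $|h(x)|=1$ such that $\Spec B[1/h]$ lies in this subset. Then $B[1/h]$ is visible in $T^\nu$, refines $C$, and has $x\in W_{B[1/h]}$. Hence every order is visible in $T^\nu$.
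\end{proof}

\section{The $G$-topology on Berkovich spaces}

\subsection{Polyhedral domains}
By Lemma~\ref{lem:domains}, the nonempty polyhedral domains are the nonempty sets $W_A$ with $A$ generated by monomials. If they form a basis of $X^\ad$, then the analytic structure sheaf is determined by its values $K\otimes_R\widehat A_P$ on them and the restriction maps between these.

\begin{proof}[Proof of Theorem~\ref{thm:G}]
By (H3), the first property says that the polyhedral domains form a basis of $X^\ad$. This implies that they separate points, since $X^\ad$ is $T_0$.

Conversely, assume that they separate points. Let $y$ lie in every polyhedral domain that contains $x$. We claim that $y$ is a generization of $x$. Every chart containing $x$ contains $y$, and $|m(x)|\le1$ implies $|m(y)|\le1$ for each monomial $m$ on such a chart. Applying this to scalar multiples of $m$, and using (C1), shows that $m(x)=0$ if and only if $m(y)=0$. So each embedding sends $x$ and $y$ to the same torus orbit, and they lie in the same charts.

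The nonzero values $|m(x)|$ form a subgroup $H$ of the value group of $x$, and $|m(x)|\mapsto|m(y)|$ is a well defined, order preserving homomorphism on $H$. Its kernel $H_0$ is convex in $H$ and does not contain $|\varpi|$. Dividing the value group of $x$ by the convex hull of $H_0$ gives a generization $x'$ of $x$. For every monomial, $|m(x')|\le1$ if and only if $|m(y)|\le1$. So $x'$ and $y$ lie in the same polyhedral domains, and $y=x'$.

The polyhedral domains containing $x$ form a directed family of quasicompact open sets. By the claim, their intersection lies in any given open neighborhood of $x$. By (H2), one of them does. This proves the first assertion.

If finite subcomplexes suffice in Theorem~\ref{thm:main}(iii), then $(\ddagger)$ holds and every compact domain is a finite union of polyhedral domains. Conversely, assume both. Write $V^\ad=\bigcup W_{P_i}$ as a finite union, with $P_i$ a member of a cover $\Delta_i$. Use Lemma~\ref{lem:refine} to form a common refinement $\Delta$ of the $\Delta_i$ and of a cover given by Theorem~\ref{thm:main}(iii). Take the members of $\Delta$ that map into some $P_i$ and whose closures meet the compact set $\Trop(V)$, together with their faces. They form a finite subcomplex $\Delta'$. The preimage of $\fX_{\Delta'}$ is $V^\ad$, and $\fX_{\Delta'}$ dominates $\fV$.

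Finally, under the hypothesis of Corollary~\ref{cor:star}, equation \eqref{eq:approx} shows that $|f|\le|f'|\ne0$ on the whole polyhedral domain $W_{A'}$. So the sets $\{|f|\le|f'|\ne0\}\subset U_j^\ad$ are unions of polyhedral domains. These sets generate the topology of $X^\ad$, so polyhedral domains separate points.
\end{proof}

\subsection{Independence of the criteria}\label{sec:examples}

\begin{example}
Let $X=\Spec K[t]$, and let $\cS$ consist of the embeddings $(1+t,f_1,\dots,f_r)$ in $\mathbb A^{r+1}$ with $f_i\in1+t^2K[t]$, and the projections between them. A monomial of absolute value at most $1$ at the origin has derivative in $R$ there. The same is then true of any quotient $g/h$ as in $(\ddagger)$. So $t/\varpi$ is not such a quotient, and $p_\cS$ is not an isomorphism.

On the other hand, distinct points $x,y\in X^\ad$ restrict to inequivalent valuations on $K[t^2,t^3]$. After exchanging them if necessary, there are $f,f'$ in this ring with $|f(x)|\le|f'(x)|$ and $|f(y)|>|f'(y)|$. For all sufficiently small $c\in K^*$, the function $m=(f+c)/(f'+c)$ is a monomial with $|m(x)|\le1<|m(y)|$. So polyhedral domains separate points. In particular the closed surjection $p_\cS$ is a homeomorphism.
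\end{example}

\begin{example}
Let $K$ be algebraically closed with $|2|=1$, and let $X=\Spec K[t^{\pm1}]$. Let $\cS$ consist of the embeddings $(t,f_1(t^2),\dots,f_r(t^2))$ in $\mathbb G_m\times\mathbb A^r$, for polynomials $f_i$. The points $1$ and $-1$ have the same image in every tropicalization. We check that $(\ddagger)$ nevertheless holds. The quotients $g/h$ allowed at $x$ form a local subring $L_x\subset K(t)$, and we must show that it contains every $\varphi$ regular at $x$ with $|\varphi(x)|\le1$.

If $x$ is the $K$-point $a$, this follows from the identity
\[
c\,(t-a)=\frac{c\,(t^2-a^2)/2a}{1/2+t/2a}\in L_x\qquad(c\in K).
\]
Otherwise $x$ is given by a valuation ring $B$ of $K(t)$. The nonzero elements of $K(t^2)$ and of $tK(t^2)$ are monomials. If $|t(x)|$ is not the value of an element of $K(t^2)$, then the even and odd parts of any $\varphi\in B$ lie in $B$, so $\varphi\in L_x$. If it is, then some $z\in tK(t^2)$ is a unit of $B$. Put $B_0=B\cap K(t^2)$. Since $2$ and $z^2$ are units, $B_0[z]$ is the integral closure of $B_0$ in $K(t)$. So $B$ is a localization of $B_0[z]\subset L_x$, and $B=L_x$.
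\end{example}

\section{The limit theorem for arbitrary schemes}\label{sec:atlas}

In this section $X$ is any scheme of finite type over $K$.

\subsection{Toric atlases}
A \emph{chart} on $X$ is a pair $(U,S)$, where $U$ is affine open and $S\subset K[U]$ is the multiplicative monoid generated by $K^*$ and a finite set of algebra generators. The elements of $S$ are its monomials. Its \emph{localizations} are the charts $(U_s,S[1/s])$ for $s\in S$, where $S[1/s]$ is formed inside $K[U_s]$.

\begin{definition}
A chart $(U',S')$ \emph{refines} $(U,S)$ if $U'\cap U$ is a union of sets $U'_s$, with $s\in S'$, on which $S$ restricts into $S'[1/s]$. A \emph{toric atlas} is a finite set of charts that cover $X$ and refine one another. One atlas refines another if each of its charts refines each chart of the other.
\end{definition}

A chart that refines $(U,S)$ also refines its localizations. It follows that refinement of atlases is transitive. In $(\ddagger)$ and in the definition of monomial orders, we count the localizations among the charts of an atlas. Then (C1) and (C2) hold for every directed set of atlases.

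Generators of $S$ embed $U$ in an affine space, and the charts of this embedding are the localizations of $(U,S)$. By Proposition~\ref{prop:present}, its adic tropicalization depends only on $(U,S)$. Call it $\fTrop(U,S)$. If $(U,S)$ and $(U',S')$ refine each other, then $(U\cap U')^\ad$ is the preimage of an open subset of each adic tropicalization. Near each point of $(U\cap U')^\ad$, a monomial order of either chart is refined by a monomial order of the other. So the two open subsets are uniquely isomorphic as reductions, by Lemma~\ref{lem:compare}. Uniqueness gives the cocycle condition.

The spaces $\fTrop(U,S)$ of an atlas $\cU$ therefore glue to a reduction $\fTrop(X,\cU)$ of $X^\ad$, presented by the monomial orders of $\cU$. For the atlas of a toric embedding $\iota$, this is $\fTrop(X,\iota)$. Refinements of atlases induce morphisms, again by Lemma~\ref{lem:compare}.

\subsection{Existence of atlases}

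\begin{lemma}\label{lem:extend}
Let $\cU$ be an atlas, and let $f$ be a regular function on an open set $O\subset X$. The monoid $S$ of each chart $(U,S)\in\cU$ can be enlarged to a monoid $S^f$ so that the $(U,S^f)$ form an atlas, and so that $S^f[1/s]$ is generated by $S[1/s]$ and $f$ whenever $s\in S$ and $U_s\subset O$.
\end{lemma}

\begin{proof}
Let $\mathscr I$ be the radical ideal sheaf of $X\smallsetminus O$. Since $X$ is noetherian, multiplication by $f$ on $O$ extends to a homomorphism $\psi\colon\mathscr I^n\to\OO_X$ for some $n\ge1$ (Deligne's formula, \cite[Tag~01YB]{Stacks}). For any chart $(U,S)$, put $J_S=\{s\in S:U_s\subset O\}$. This is an ideal of the monoid $S$, finitely generated by Dickson's lemma, and it lies in $\mathscr I(U)$. Let $S^f$ be generated by $S$ and the elements $\psi(s_1\cdots s_n)$ with $s_i\in J_S$. By linearity of $\psi$, finitely many of these elements suffice.

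For $s\in S$ we have $J_{S[1/s]}=J_S[1/s]$, and hence $(S[1/s])^f=S^f[1/s]$. If $U_s\subset O$, then $1\in J_{S[1/s]}$, so this monoid is generated by $S[1/s]$ and $f$. Finally, suppose $U'_s\subset U$ and $S$ restricts into $S'[1/s]$. Then $J_S$ restricts into $J_{S'[1/s]}$, so $S^f$ restricts into $(S')^f[1/s]$. Thus the new charts refine one another.
\end{proof}

\begin{lemma}\label{lem:absorb}
Given an atlas and finitely many further charts, one can enlarge the monoids of the atlas to obtain an atlas whose charts refine all the given ones.
\end{lemma}

\begin{proof}
Refining a given chart is preserved by enlarging monoids, so it suffices to treat one chart $(O,E)$. For each $(U,S)$ in the atlas, write $O\cap U$ as a finite union of sets $U_f$, and apply Lemma~\ref{lem:extend} to each of these functions $f$ on the open set $U$. Afterwards each $O\cap U$ is a union of localizations. Now apply Lemma~\ref{lem:extend} to each generator of $E$, on the open set $O$.
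\end{proof}

The induction in the next proof is modeled on the proof of absolute noetherian approximation by Thomason and Trobaugh \cite[Appendix~C]{TT}.

\begin{proposition}\label{prop:exists}
Every scheme of finite type over $K$ has a toric atlas.
\end{proposition}

\begin{proof}
We use induction on the size of an affine cover, the affine case being clear. Write $X=X'\cup U_0$, where $U_0$ is affine open and the open subscheme $X'$ has an atlas $\cU$. Put $O=X'\cap U_0$. Apply Lemma~\ref{lem:absorb} to finitely many charts with union $O$. We may then assume that $O\cap U$ is a union of localizations of $(U,S)$, for each $(U,S)\in\cU$.

Choose a chart $(U_0,E)$ that refines every member of $\cU$. To do so, cover each $U\cap U_0$ by finitely many sets $(U_0)_g$. Include in $E$ the functions $g$, and numerators for the restrictions of the generators of $S$ to $(U_0)_g$.

Now apply Lemma~\ref{lem:extend} on $X'$ to the restrictions to $O$ of the generators of $E$, one at a time. We obtain an atlas on $X'$ with charts $(U,S^+)$, such that $S^+[1/s]$ is generated by $S[1/s]$ and $E$ whenever $s\in S$ and $U_s\subset O$. These sets $U_s$ cover $U\cap U_0$, so $(U,S^+)$ refines $(U_0,E)$. Conversely, each such $U_s$ is a union of sets $(U_0)_g$, with $g\in E$, on which $S[1/s]$ restricts into $E[1/g]$. On these sets $S^+$ also restricts into $E[1/g]$. So $(U_0,E)$ refines $(U,S^+)$, and adding it gives an atlas on $X$.
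\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atlas}]
The atlases form a nonempty directed set, by Proposition~\ref{prop:exists} and Lemma~\ref{lem:absorb}. For any nonempty directed set of atlases, Lemma~\ref{lem:limit} shows that the limit is the reduction of $X^\ad$ presented by the monomial orders. The proof that (i) and (ii) are equivalent in Theorem~\ref{thm:main} used only this description and (C1) and (C2), so it applies here.

It remains to verify $(\ddagger)$ for the set of all atlases. Take any finite affine cover, let $x,f,f'$ be as in $(\ddagger)$, and choose a chart $(U_j,S)$ with $f,f'\in S$. By Lemma~\ref{lem:absorb}, some atlas refines this chart. So $f/f'$ is a monomial on one of the charts of that atlas that contains $x$ and lies in $U_j$. Take $g=f/f'$ and $h=1$.
\end{proof}

\begin{thebibliography}{vdPS95}

\bibitem[BGR84]{BGR}
S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss., vol.~261, Springer, 1984.

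\bibitem[CF23a]{CFa}
D.~Coles and N.~Friedenberg, \emph{A construction of algebraizable formal models}, arXiv:2303.13646.

\bibitem[CF23b]{CFb}
D.~Coles and N.~Friedenberg, \emph{Locally finite completions of polyhedral complexes}, arXiv:2303.12334.

\bibitem[CVY26]{CVY}
P.~Cubides Kovacsics, M.~Vicar\'ia, and J.~Ye, \emph{Analytification and tropicalization via hyperfields and definable types}, arXiv:2610.30762.

\bibitem[EI06]{EI}
G.~Ewald and M.-N.~Ishida, \emph{Completion of real fans and Zariski--Riemann spaces}, Tohoku Math. J. \textbf{58} (2006), 189--218.

\bibitem[FGP14]{FGP}
T.~Foster, P.~Gross, and S.~Payne, \emph{Limits of tropicalizations}, Israel J. Math. \textbf{201} (2014), 835--846.

\bibitem[FP23]{FP}
T.~Foster and S.~Payne, \emph{Adic tropicalizations and cofinality of Gubler models}, arXiv:2303.16441.

\bibitem[GG14]{GG}
J.~Giansiracusa and N.~Giansiracusa, \emph{The universal tropicalization and the Berkovich analytification}, arXiv:1410.4348.

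\bibitem[Gub13]{Gub}
W.~Gubler, \emph{A guide to tropicalizations}, Contemp. Math., vol.~589, Amer. Math. Soc., 2013, pp.~125--189.

\bibitem[Hub93]{Hub93}
R.~Huber, \emph{Continuous valuations}, Math. Z. \textbf{212} (1993), 455--477.

\bibitem[Hub94]{Hub94}
R.~Huber, \emph{A generalization of formal schemes and rigid analytic varieties}, Math. Z. \textbf{217} (1994), 513--551.

\bibitem[KMS26]{KMS}
A.~Kuhrs, A.~Mart\'inez M\'endez, and P.~Souza, \emph{On bands and limit theorems in tropical geometry}, arXiv:2605.07991.

\bibitem[KSU21]{KSU}
A.~K\"uronya, P.~Souza, and M.~Ulirsch, \emph{Tropicalization of toric prevarieties}, arXiv:2107.03139.

\bibitem[Pay09]{Pay}
S.~Payne, \emph{Analytification is the limit of all tropicalizations}, Math. Res. Lett. \textbf{16} (2009), 543--556.

\bibitem[vdPS95]{vdPS}
M.~van der Put and P.~Schneider, \emph{Points and topologies in rigid geometry}, Math. Ann. \textbf{302} (1995), 81--103.

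\bibitem[Rab12]{Rab}
J.~Rabinoff, \emph{Tropical analytic geometry, Newton polygons, and tropical intersections}, Adv. Math. \textbf{229} (2012), 3192--3255.

\bibitem[Sch12]{Sch}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tem11]{Tem}
M.~Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. \textbf{185} (2011), 1--42.

\bibitem[TT90]{TT}
R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, pp.~247--435.

\bibitem[W{\l}o93]{Wlo}
J.~W{\l}odarczyk, \emph{Embeddings in toric varieties and prevarieties}, J. Algebraic Geom. \textbf{2} (1993), 705--726.

\end{thebibliography}

\end{document}
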